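\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

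\title[Localization for alloy-type models via minors]
{Anderson localization for sign-indefinite alloy-type models via an induction on minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgart, Tautenhahn and Veseli\'c proved that fractional moments of the Green function of a discrete alloy-type model decay exponentially at strong disorder, for single-site potentials which may change sign in the interior of their support. We give a short proof of this theorem, valid for every finitely supported single-site potential. It is an induction on the volume, and each step consists of one Laplace expansion and one elementary integral. No decoupling lemma or reverse H\"older inequality is needed. We also show how to pass from fractional moments to exponential localization without a Wegner estimate.
\end{abstract}

\subjclass{82B44, 60H25, 47B80}
\keywords{Fractional moments, localization, discrete alloy-type model, sign-indefinite single-site potential, Laplace expansion}
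\maketitle

\section{Introduction}

A sufficiently strong random potential traps a quantum particle: the spectrum of the Hamiltonian becomes pure point and the eigenfunctions decay exponentially. In arbitrary dimension this effect, Anderson localization, can be proved by the multiscale analysis of Fr\"ohlich and Spencer \cite{FS} or by the fractional moment method of Aizenman and Molchanov \cite{AM}. The second method is very short when the potential values are independent, since each random variable then acts as a monotone perturbation of rank one.

In an alloy-type model one random variable changes the potential at several sites, possibly in opposite directions, and this structure is lost. Elgart, Tautenhahn and Veseli\'c obtained exponential decay of fractional moments for such models, first on $\ZZ$ in \cite{ETV10}, and then on $\ZZ^d$ in \cite{ETV11} for single-site potentials which are positive on the boundary of their support. The proof in \cite{ETV11} combines nested Schur complements, monotone and non-monotone spectral averaging, and a finite volume criterion. A multiscale approach to non-monotone models is due to Kr\"uger \cite{Kr}.

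Elgart, Shamis and Sodin \cite{ESS} removed the sign condition and simplified the argument considerably. Their proof, in the streamlined form of Tautenhahn and Veseli\'c \cite[Section~6]{TV}, is the simplest one known to us. It derives a subharmonicity inequality from the difference equation for the Green function $G$. The crucial step is a decoupling lemma, which bounds a fractional moment of $(\lambda V(x)-z)G(z;x,y)$ from \emph{below} by the same moment of $G(z;x,y)$. This rests on a reverse H\"older inequality, which in turn comes from matching upper and lower bounds for integrals of ratios of polynomials \cite[Proposition~3.1]{ESS}. In \cite{ESS} a maximum principle then supplies an a-priori bound, and an iteration gives the decay.

In this paper we show that these steps can be avoided. By Cramer's rule, $G$ is a minor divided by a determinant, and we estimate all such quotients at once. Expanding a minor along the few rows which contain a given random variable leaves smaller minors in which that variable does not occur. So only the determinant in the denominator has to be averaged. It is a polynomial in the variable, and its leading coefficient is a known multiple of the determinant for a smaller domain. This closes an induction on the volume. The only integral that has to be estimated is that of $\lvert t-c\rvert^{-s}$, and only from above.

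The ingredients have precedents. Averaging an inverse determinant by factorization is taken from \cite{ETV10} and \cite[Lemma~3.3]{ETV11}, and the exponential weight which we use is that of Combes and Thomas \cite{CT}. For the standard Anderson model our induction is a form of the self-avoiding walk expansion, see \cite{Ta,Sch}. What appears to be new is the use of general minors, which keeps the expansion linear when a whole block of sites has to be removed in one step.

\section{Model and results}\label{sec:model}

Let $d\geq1$ and let $u\colon\ZZ^d\to\RR$ be a function with finite, non-empty support $\Theta$. We put $n=\lvert\Theta\rvert$. A translation of $u$ only relabels the random variables below, so we may assume $0\in\Theta$. Let $\omega_j$, $j\in\ZZ^d$, be independent real random variables with common distribution $\mu$. We write $\EE$ for the expectation and $\EE_j$ for integration over $\omega_j$ alone. The \emph{discrete alloy-type model} with disorder $\lambda>0$ is the operator $H_\omega=-\Delta+\lambda V_\omega$ on $\ell^2(\ZZ^d)$, where
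\[
 (\Delta\psi)(x)=\sum_{\lvert w-x\rvert_1=1}\psi(w),
 \qquad
 V_\omega(x)=\sum_{j\in\ZZ^d}\omega_j\,u(x-j).
\]
For $\Gamma\subset\ZZ^d$ let $H_\Gamma$ be the compression of $H_\omega$ to $\ell^2(\Gamma)$, and let
\[
 G_\Gamma(z;x,y)=\langle\delta_x,(H_\Gamma-z)^{-1}\delta_y\rangle,
 \qquad x,y\in\Gamma,\quad z\notin\sigma(H_\Gamma),
\]
be its Green function. Cubes are denoted by $\Lambda_{L,x}=\{w\in\ZZ^d:\lvert w-x\rvert_\infty\leq L\}$, and $\diam\Theta$ refers to the norm $\lvert\cdot\rvert_\infty$.

\begin{assumption}\label{ass}
The measure $\mu$ has a bounded density $\rho$ with compact support.
\end{assumption}

\begin{definition}
A selfadjoint operator $H$ on $\ell^2(\ZZ^d)$ exhibits \emph{exponential localization} in an interval $I$ if its spectral subspace for $I$ is spanned by eigenfunctions, and every eigenfunction with eigenvalue in $I$ decays exponentially.
\end{definition}

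The main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and $s\in(0,1)$. There is $\lambda_0=\lambda_0(d,\rho,u,s)$, given in \eqref{eq:lambda0}, such that for all $\lambda\geq\lambda_0$, $\Gamma\subset\ZZ^d$, $z\in\CC\setminus\RR$ and $x,y\in\Gamma$
\[
 \EE\bigl\{\lvert G_\Gamma(z;x,y)\rvert^{s/n}\bigr\}\leq 2^{-(s/n)\lvert x-y\rvert_1}.
\]
\end{theorem}

Replacing $s$ by $s/2$ and using $\lvert\cdot\rvert_1\geq\lvert\cdot\rvert_\infty$, we obtain the main result of \cite{ETV11}, Theorem~2.3 there, with prefactor $1$ and decay rate $s\ln 2/(2n)$. The restriction $s<1/3$ and the sign condition on $u$ made in that paper are not needed.

We also give a short proof of \cite[Theorem~2.4]{ETV11}, in which $\mu$ is an arbitrary probability measure.

\begin{theorem}\label{thm:criterion}
Let $I\subset\RR$ be an interval, $s\in(0,1)$ and $C,m>0$. Suppose that
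\begin{equation}\label{eq:hyp}
 \EE\bigl\{\lvert G_\Lambda(E+\iu\varepsilon;x,y)\rvert^{s}\bigr\}\leq C\euler^{-m\lvert x-y\rvert_\infty}
\end{equation}
for every cube $\Lambda$ and all $x,y\in\Lambda$, $E\in I$, $\varepsilon\in(0,1]$. Then, almost surely, $H_\omega$ exhibits exponential localization in $I$.
\end{theorem}

Together the two theorems give the following one, which contains \cite[Theorem~2.5]{ETV11}.

\begin{theorem}\label{thm:loc}
If Assumption~\ref{ass} holds and $\lambda$ is sufficiently large, then $H_\omega$ almost surely exhibits exponential localization in $\RR$.
\end{theorem}

\begin{remark}
The novelty lies in the proofs. Fractional moment decay for arbitrary $u$ is due to \cite{ESS}, where unbounded coupling constants and a decay rate growing with $\lambda$ are obtained as well. We do not optimize $\lambda_0$. The finite volume criterion of \cite{ETV11}, which has applications beyond strong disorder, is neither used nor reproved here.
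\end{remark}

Section~\ref{sec:minors} contains the induction, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:decay}. Theorems~\ref{thm:criterion} and~\ref{thm:loc} are proved in Section~\ref{sec:loc}.

\section{Boundedness of fractional moments of minors}\label{sec:minors}

In this section and the next, Assumption~\ref{ass} holds, $s\in(0,1)$ and $q=s/n$. Choose $R\geq1$ with $\supp\rho\subset[-R,R]$. Discarding a null set, we have $\lvert V_\omega\rvert\leq a:=R\lVert u\rVert_{\ell^1}$. We put $u_{\min}=\min_{v\in\Theta}\lvert u(v)\rvert$ and
\begin{equation}\label{eq:lambda0}
 b=2a+4d+1,\qquad
 \kappa=1+\frac{2\lVert\rho\rVert_\infty}{1-s},\qquad
 \lambda_0=\Bigl(\frac{(2d+1)^n\kappa b}{u_{\min}}\Bigr)^{1/q}.
\end{equation}
Note that $b\geq u_{\min}$ and $\lambda_0\geq1$.

Fix $y\in\ZZ^d$ and $z\in\CC\setminus\RR$, and consider the weighted matrix
\begin{equation}\label{eq:M}
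 M(v,w)=2^{\lvert v-y\rvert_1-\lvert w-y\rvert_1}\,\langle\delta_v,(H_\omega-z)\delta_w\rangle,
 \qquad v,w\in\ZZ^d.
\end{equation}
Its diagonal entries are $\lambda V_\omega(v)-z$. Its other entries are non-random, have modulus at most $2$, and vanish unless $\lvert v-w\rvert_1=1$.

For finite sets $X,Y\subset\ZZ^d$ with $\lvert X\rvert=\lvert Y\rvert$, let $D(X,Y)$ be the minor of $M$ with rows $X$ and columns $Y$, both in lexicographic order. The empty minor is $1$. We abbreviate $D(\Gamma)=D(\Gamma,\Gamma)$. The weights cancel in this determinant, so $D(\Gamma)=\det(H_\Gamma-z)\neq0$.

\begin{lemma}\label{lem:minors}
Let $\lambda\geq\lambda_0$ and $\lvert z\rvert\leq\lambda a+4d+1$. Then for every finite $\Gamma\subset\ZZ^d$ and all $X\subset\Gamma$ and $Y\subset\ZZ^d$ with $\lvert X\rvert=\lvert Y\rvert$,
\[
 \EE\biggl\{\biggl\lvert\frac{D(X,Y)}{D(\Gamma)}\biggr\rvert^{q}\biggr\}\leq1 .
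\]
\end{lemma}

\begin{proof}
We use induction on $\lvert\Gamma\rvert$. If $X=Y=\Gamma$, in particular if $\Gamma$ is empty, the quotient equals $1$. Otherwise there is a site $j\in\Gamma\setminus(X\cap Y)$. Put
\[
 T=\Gamma\cap(\Theta+j),\qquad k=\lvert T\rvert,\qquad
 \Gamma'=\Gamma\setminus T,\qquad X'=X\setminus T .
\]
Then $j\in T$, so $1\leq k\leq n$. The rows of $M$ indexed by $\Gamma'$ do not depend on $\omega_j$.

\emph{The numerator.} Laplace expansion along the rows in $X\cap T$ gives
\[
 D(X,Y)=\sum_{\pi}\pm\, D(X',Y_\pi)\prod_{v\in X\cap T}M(v,\pi(v)).
\]
Here $\pi$ runs over the injective maps $X\cap T\to Y$ with $\lvert\pi(v)-v\rvert_1\leq1$ for all $v$, and $Y_\pi=Y\setminus\pi(X\cap T)$. There are at most $(2d+1)^n$ such maps. Each product has at most $k$ factors. At most $k-1$ of them are diagonal entries, because row $j$ or column $j$ is missing from the minor. Diagonal entries have modulus at most $b\lambda$, and the others at most $2\leq b$. Since $q<1$, it follows that
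\begin{equation}\label{eq:num}
 \lvert D(X,Y)\rvert^q\leq(b^k\lambda^{k-1})^q\sum_\pi\lvert D(X',Y_\pi)\rvert^q .
\end{equation}
The right hand side does not depend on $\omega_j$.

\emph{The denominator.} The variable $\omega_j$ enters $D(\Gamma)$ only through the $k$ diagonal entries at the sites of $T$. Hence $D(\Gamma)$ is a polynomial of degree $k$ in $\omega_j$, with leading coefficient $D(\Gamma')\prod_{v\in T}\lambda u(v-j)\neq0$. By Lemma~\ref{lem:integral} below,
\begin{equation}\label{eq:den}
 \EE_j\bigl\{\lvert D(\Gamma)\rvert^{-q}\bigr\}\leq\kappa\,(\lambda u_{\min})^{-kq}\,\lvert D(\Gamma')\rvert^{-q}.
\end{equation}

We combine \eqref{eq:num} and \eqref{eq:den} and integrate over the remaining variables. As $kq<1$, this gives
\[
 \EE\biggl\{\biggl\lvert\frac{D(X,Y)}{D(\Gamma)}\biggr\rvert^{q}\biggr\}
 \leq\frac{\kappa b}{u_{\min}\lambda^{q}}
 \sum_\pi\EE\biggl\{\biggl\lvert\frac{D(X',Y_\pi)}{D(\Gamma')}\biggr\rvert^{q}\biggr\}.
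\]
Since $X'\subset\Gamma'$ and $\lvert\Gamma'\rvert<\lvert\Gamma\rvert$, each expectation on the right is at most $1$. The right hand side is therefore at most $(\lambda_0/\lambda)^q\leq1$.
\end{proof}

It remains to supply the integral estimate used in \eqref{eq:den}.

\begin{lemma}\label{lem:integral}
If $p$ is a monic complex polynomial of degree $k\in\{1,\dots,n\}$, then $\int\lvert p(t)\rvert^{-q}\rho(t)\,\drm t\leq\kappa$.
\end{lemma}

\begin{proof}
Write $p(t)=\prod_{i=1}^k(t-c_i)$. By H\"older's inequality the integral is at most $\max_i\int\lvert t-c_i\rvert^{-kq}\rho(t)\,\drm t$. As $kq\leq s$, the region $\lvert t-\re c_i\rvert<1$ contributes at most $\lVert\rho\rVert_\infty\int_{-1}^1\lvert t\rvert^{-s}\drm t=\kappa-1$. Its complement contributes at most $1$.
\end{proof}

\section{Exponential decay of fractional moments}\label{sec:decay}

The weight in \eqref{eq:M} turns the bound of Lemma~\ref{lem:minors} into exponential decay.

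\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be finite and let $M_\Gamma=(M(v,w))_{v,w\in\Gamma}$. By \eqref{eq:M} and Cramer's rule,
\[
 2^{\lvert x-y\rvert_1}G_\Gamma(z;x,y)=M_\Gamma^{-1}(x,y)
 =\pm\frac{D(\Gamma\setminus\{y\},\Gamma\setminus\{x\})}{D(\Gamma)} .
\]
If $\lvert z\rvert\leq\lambda a+4d+1$, the claim is thus a special case of Lemma~\ref{lem:minors}. For larger $\lvert z\rvert$ it holds without averaging, since $\lVert M_\Gamma+z\rVert\leq\lambda a+4d$ gives $\lVert M_\Gamma^{-1}\rVert\leq1$.

If $\Gamma$ is infinite, the operators $H_{\Gamma\cap\Lambda_{L,0}}$, extended by zero, converge strongly to the bounded operator $H_\Gamma$ as $L\to\infty$. So their resolvents at $z$ converge strongly, and the estimate carries over by Fatou's lemma.
\end{proof}

\section{Exponential localization at strong disorder}\label{sec:loc}

This section is not needed for Theorem~\ref{thm:main}. As in \cite{ETV11}, we show that two distant cubes are unlikely to be singular at a common energy. There this is done with a Wegner estimate, which is also the basis of the related argument of Chulaevsky \cite{Ch}. We use instead that two finite unions of closed intervals can meet only if an endpoint of one lies in the other. A similar combination of polynomial structure and independence appears in dimension one in the work of Jitomirskaya and Zhu \cite{JZ}. The final step follows von Dreifus and Klein \cite{DK}.

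Assume \eqref{eq:hyp}. Let $L\in\NN$, $\Lambda=\Lambda_{L,x}$ and $N=\lvert\Lambda\rvert$. We call $E\in\RR$ \emph{regular} for $\Lambda$ if $E\notin\sigma(H_\Lambda)$ and
\[
 \sum_{\lvert w-x\rvert_\infty=L}\lvert G_\Lambda(E;x,w)\rvert^2<\euler^{-mL},
\]
and \emph{singular} otherwise. By Cramer's rule, $G_\Lambda(E;x,w)=c_w(E)/\det(H_\Lambda-E)$ with real polynomials $c_w$ of degree less than $N$. Hence $E$ is singular if and only if
\[
 p_{L,x}(E):=\sum_{\lvert w-x\rvert_\infty=L}c_w(E)^2-\euler^{-mL}\det(H_\Lambda-E)^2\geq0 .
\]
The polynomial $p_{L,x}$ has degree exactly $2N$.

\begin{proposition}\label{prop:two}
Let $J\subset I$ be a compact interval, $L\in\NN$, and $\lvert x-y\rvert_\infty>2L+\diam\Theta$. Then
\[
 \PP\{\text{some $E\in J$ is singular for both $\Lambda_{L,x}$ and $\Lambda_{L,y}$}\}
 \leq5C(2L+1)^{2d}\euler^{-mL/2}.
\]
\end{proposition}

\begin{proof}
First fix $E\in I$ and let $\Lambda=\Lambda_{L,x}$. If $E\in\sigma(H_\Lambda)$, then $\im\Tr(H_\Lambda-E-\iu\varepsilon)^{-1}\geq1/\varepsilon$, and so $\sum_{v\in\Lambda}\lvert G_\Lambda(E+\iu\varepsilon;v,v)\rvert^s\geq\varepsilon^{-s}$. By \eqref{eq:hyp} this has probability at most $CN\varepsilon^s$ for every $\varepsilon\in(0,1]$. Thus $E\notin\sigma(H_\Lambda)$ almost surely, and by Fatou's lemma \eqref{eq:hyp} holds for $\varepsilon=0$ as well. If $E\notin\sigma(H_\Lambda)$ is singular, then
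\[
 \sum_{\lvert w-x\rvert_\infty=L}\lvert G_\Lambda(E;x,w)\rvert^s\geq\euler^{-smL/2}\geq\euler^{-mL/2}.
\]
Markov's inequality now gives
\begin{equation}\label{eq:fixed}
 \PP\{p_{L,x}(E)\geq0\}\leq\delta:=CN\euler^{-mL/2}\qquad\text{for each }E\in I.
\end{equation}
The same holds for $p_{L,y}$.

The event in the proposition is a closed condition on finitely many $\omega_j$, hence measurable. If it occurs, let $E_*$ be the smallest $E\in J$ at which both $p_{L,x}$ and $p_{L,y}$ are non-negative. By continuity, $E_*$ is the left endpoint of $J$ or a zero of one of the two polynomials. The first case has probability at most $\delta$. The two polynomials depend on disjoint sets of coupling constants and are therefore independent. Conditioning on $p_{L,x}$ and applying \eqref{eq:fixed} at its zeros in $J$, we see that $p_{L,y}$ is non-negative at one of them with probability at most $2N\delta$. The same is true with $x$ and $y$ interchanged. The total is $(4N+1)\delta\leq5N\delta$.
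\end{proof}

We use the standard theorem on generalized eigenfunctions, see \cite[Section~7.1]{Ki}: if $H=-\Delta+W$ with $W\colon\ZZ^d\to\RR$, then for all $E$ outside a set with vanishing spectral projection, the difference equation $H\psi=E\psi$ has a non-zero polynomially bounded solution.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Since $I$ is a countable union of compact intervals, it suffices to treat one such interval $J$. Put $L(x,y)=\lfloor\lvert x-y\rvert_\infty/3\rfloor$. By Proposition~\ref{prop:two} and the Borel--Cantelli lemma, the following holds almost surely. For every $x$ and all but finitely many $y$, no $E\in J$ is singular for both $\Lambda_{L(x,y),x}$ and $\Lambda_{L(x,y),y}$. Fix such an $\omega$.

Let $E\in J$ and let $\psi\neq0$ be a polynomially bounded solution of $H_\omega\psi=E\psi$. If $E$ is regular for $\Lambda=\Lambda_{L,v}$, then solving the equation on $\Lambda$ gives
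\[
 \psi(v)=\sum_{w\in\Lambda}G_\Lambda(E;v,w)\sum_{w'\notin\Lambda,\ \lvert w'-w\rvert_1=1}\psi(w'),
\]
and consequently
\begin{equation}\label{eq:poisson}
 \lvert\psi(v)\rvert\leq2d(2L+1)^d\,\euler^{-mL/2}\max_{\Lambda_{L+1,v}}\lvert\psi\rvert .
\end{equation}
Choose $x$ with $\psi(x)\neq0$. For $v=x$ the right hand side of \eqref{eq:poisson} tends to zero as $L\to\infty$, so $E$ is singular for $\Lambda_{L,x}$ for all large $L$. Hence $E$ is regular for $\Lambda_{L(x,y),y}$ for all but finitely many $y$. Now \eqref{eq:poisson} with $v=y$ shows that $\psi$ decays exponentially.

This applies in particular to every eigenfunction with eigenvalue in $J$. It also shows that every $E\in J$ admitting such a solution $\psi$ is an eigenvalue. By the theorem quoted above, the spectral measure in $J$ is carried by the countably many eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
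Theorem~\ref{thm:main} with $s=1/2$ gives \eqref{eq:hyp} for $I=\RR$, with exponent $1/(2n)$, $C=1$ and $m=\ln2/(2n)$. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
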